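\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{Claim*}{Claim}
\newtheorem{Question}{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\Dtwo}{D_2(\mathbf{\Sigma}^0_1)}
\newcommand{\Pfin}{\mathcal{P}(\omega)/\mathsf{fin}}

\title{The complexity of continuous reducibility on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ikegami, Schlicht and Tanaka embedded $\Pfin$ into the Wadge quasi-order on the $\Dtwo$ subsets of $\RR$. We show that the quasi-orders which are Borel reducible to this quasi-order are exactly the analytic ones, and that every analytic quasi-order also appears below $\QQ$. For locally finite unions of intervals one obtains exactly the essentially $K_\sigma$ quasi-orders; this answers two of their questions. For arbitrary Borel sets, the evident upper bound $\mathbf{\Sigma}^1_2$ is not attained. We prove that reducibility between Borel subsets of $\RR$ has exactly the complexity of deciding the winner of a Borel game on $\omega$, and is therefore $\mathbf{\Delta}^1_2$.
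\end{abstract}

\maketitle

\section{Introduction}

For $A,B\subseteq\RR$, write $A\leq B$ if $A=f^{-1}(B)$ for some continuous $f\colon\RR\to\RR$. This relation is the \emph{Wadge quasi-order} of the real line. Its analogue for the Baire space is well-founded and almost linear on the Borel sets. On the real line, Hertling \cite{He} found infinite descending chains, and Schlicht \cite{Sch} found uncountable antichains in every metric space of positive dimension. The strongest embedding results known to us are those of Ikegami, Schlicht and Tanaka \cite[Theorems 1.1 and 1.2]{IST}. They reduce $\Pfin$ to the Wadge quasi-order on the $\Dtwo$ sets, and to that on the sets which are reducible to $\QQ$ by monotone functions.

We ask exactly which quasi-orders can replace $\Pfin$. Call $\langle A_x\mid x\in X\rangle$ a \emph{Borel family} if $X$ is a standard Borel space and $\{(x,r)\mid r\in A_x\}$ is a Borel subset of $X\times\RR$. A quasi-order $R$ on $X$ is \emph{Borel reducible to the Wadge quasi-order on a class $\Gamma$} if there is a Borel family of sets in $\Gamma$ with $xRy\Leftrightarrow A_x\leq A_y$. Our first result strengthens both theorems of \cite{IST}, and for $\Dtwo$ sets it is optimal.

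\begin{Thm}[Theorem \ref{analytic}]\label{intro analytic}
A quasi-order is Borel reducible to the Wadge quasi-order on the $\Dtwo$ sets if and only if it is analytic. The same holds for the $\mathbf{\Delta}^0_2$ sets. Every analytic quasi-order is also Borel reducible to the Wadge quasi-order on the sets that are reducible to $\QQ$ by increasing functions.
\end{Thm}

Thus every analytic equivalence relation is Borel reducible to Wadge equivalence of $\Dtwo$ sets, whereas $\Pfin$ yields only $E_0$.

Questions 1 and 6 of \cite{IST} ask whether $\Pfin$ can be embedded using sets that are both $\Dtwo$ and $\check D_2(\mathbf{\Sigma}^0_1)$, and whether Lipschitz or $C^\infty$ reductions can be used. Since $\Pfin$ is a $K_\sigma$ quasi-order, the next result answers both positively.

\begin{Thm}[Theorem \ref{Ksigma}]
A quasi-order is Borel reducible to the Wadge quasi-order on the locally finite unions of intervals if and only if it is Borel reducible to a $K_\sigma$ quasi-order. In this case the sets can be chosen so that Wadge reducibility between them is always witnessed by Lipschitz $C^\infty$ functions.
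\end{Thm}

On $F_\sigma$ sets the Wadge quasi-order is no longer analytic (Proposition \ref{Fsigma}). Its definition gives the upper bound $\mathbf{\Sigma}^1_2$, so Theorem \ref{intro analytic} suggests that every $\mathbf{\Sigma}^1_2$ quasi-order might be realized by Borel sets. This is false. Call a set a \emph{game set} if it is obtained from a Borel set by the game quantifier on $\omega$ (Section \ref{section game sets}).

\begin{Thm}[Theorem \ref{game theorem}]\label{intro game}
The sets of the form $\{x\mid A_x\leq B_x\}$, for Borel families $\langle A_x\rangle$ and $\langle B_x\rangle$, are exactly the game sets. In particular, the Wadge quasi-order is $\mathbf{\Delta}^1_2$ on every Borel family.
\end{Thm}

This determines the complexity of reducibility between Borel sets as a set of pairs. We do not know whether every quasi-order that is a game set can be realized. The upper bound rests on the following structural fact.

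\begin{Thm}[Theorem \ref{homogeneous}]\label{intro homogeneous}
If $B\subseteq\RR$ is Borel, then every open interval has an open subinterval $J$ such that any two open subintervals of $J$ are related by an increasing homeomorphism that preserves membership in $B$.
\end{Thm}

Several ideas are borrowed. From \cite{IST} we take the use of half-open intervals to control the direction of a reduction, and the coding of a bit by an interval or a point. We use the normal form of Louveau and Rosendal \cite{LR}, and we code trees by colored linear orders in the spirit of Marcone and Rosendal \cite{MR}. The $K_\sigma$ quasi-order in Section \ref{section locally finite} comes from Rosendal's work \cite{Ro}. Theorem \ref{intro homogeneous} is close to the better-quasi-order theorems of van Engelen, Miller and Steel \cite{EMS} and of Louveau and Saint Raymond \cite{LSR}, and may well be derivable from them; see \cite{Os,Ma} for related forms of homogeneity. We give a direct proof, which adapts the perfect set game and the Martin--Monk argument \cite[21.A and 21.15]{Ke}.

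Section 2 fixes notation and contains two general lemmas. Sections 3 and 4 treat analytic and $K_\sigma$ quasi-orders. Section 5 proves Theorem \ref{intro homogeneous}, and Section 6 proves Theorem \ref{intro game}. We work in $\mathsf{ZFC}$.

\section{Notation}

\subsection{Sets of reals}
Intervals are nondegenerate, and components are connected components. A set is $\Dtwo$ if it is the intersection of an open and a closed set. It is a \emph{locally finite union of intervals} if its boundary has no accumulation point in $\RR$; singleton components are allowed. Such a set and its complement are both $\Dtwo$. A \emph{gap} of a closed set is a bounded component of its complement.

A \emph{reduction} of $A$ to $B$ is a continuous $f$ with $A=f^{-1}(B)$. \emph{Increasing} means weakly increasing. An increasing surjection between intervals is continuous, and we say that it \emph{blows up} $E$ if its nontrivial fibers are exactly those over $E$. Every countable subset of an open interval can be blown up.

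\subsection{Colored sets}
A \emph{colored set} is a subset of $\RR$ together with a map into a countable set of colors. An \emph{embedding} is a continuous, strictly increasing, color-preserving map, and an \emph{isomorphism} is an embedding whose inverse is an embedding. A colored open interval is \emph{homogeneous} if all its open subintervals are isomorphic.

\begin{Def}
Let $q$ be a color and $\cK$ a family of colored compact nowhere dense sets. A colored open interval $J$ is \emph{$(q,\cK)$-saturated} if
\begin{enumerate}
\item[(a)] every member of $\cK$ embeds into every open subinterval of $J$, and
\item[(b)] the points of $J$ whose color is not $q$ are covered by countably many compact subsets of $J$, each of which embeds into a member of $\cK$.
\end{enumerate}
\end{Def}

\begin{Lem}\label{back and forth}
Any two $(q,\cK)$-saturated intervals $J,J'$ are isomorphic. In particular, they are homogeneous.
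\end{Lem}

\begin{proof}
The color $q$ is comeager in both intervals. Add a countable dense set of singletons of color $q$ to each of the two covers in (b). Every member of either cover embeds into every open subinterval of the other interval.

We build an increasing sequence of color-preserving order isomorphisms $h_n\colon X_n\to Y_n$ between relatively closed nowhere dense subsets of $J$ and $J'$. Let $X_0$ and $Y_0$ have color $q$ and order type $\ZZ$, and be cofinal and coinitial. Suppose that we want to add a member $K$ of the cover of $J$ to $X_n$. If $(a,b)$ is a gap of $X_n$, then $(h_n(a),h_n(b))$ is a gap of $Y_n$. Choose strictly increasing sequences $\langle a_k\mid k\in\ZZ\rangle$ and $\langle a'_k\mid k\in\ZZ\rangle$ that are cofinal and coinitial in these gaps, with $a_k\notin K$. Embed $K\cap[a_k,a_{k+1}]$ into $(a'_k,a'_{k+1})$. Doing this in every gap extends $h_n$ to $X_n\cup K$, and the new range is relatively closed and nowhere dense. Members of the other cover are added to the range in the same way.

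If both covers are exhausted, $\bigcup_n h_n$ is an order isomorphism between dense sets. It extends to a homeomorphism $J\to J'$, and the remaining points have color $q$ on both sides. The last statement follows because open subintervals of $J$ are again $(q,\cK)$-saturated.
\end{proof}

\subsection{Game sets}\label{section game sets}
A subset $Y$ of a standard Borel space $X$ is a \emph{game set} if there is a Borel set $H\subseteq X\times\omega^\omega$ with the following property: $x\in Y$ if and only if player II has a winning strategy in the game on $\omega$ in which she wins the runs in $H_x$. The following closure properties are standard.

\begin{Lem}\label{game sets}
The game sets form a $\sigma$-algebra of $\mathbf{\Delta}^1_2$ sets that contains the analytic sets. Suppose that $Y\subseteq X\times P$ is a game set and that $p\colon X\to P$ is measurable for the $\sigma$-algebra generated by the analytic sets. Then $\{x\mid (x,p(x))\in Y\}$ is a game set.
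\end{Lem}

\begin{proof}
For analytic sets and countable unions, let II play a witness or an index. Closure under complements follows from Borel determinacy. Game sets are $\mathbf{\Sigma}^1_2$ by their form, and hence $\mathbf{\Delta}^1_2$.

For the last statement we may assume that $P=\omega^\omega$. While the game for $Y$ is played, II announces the digits of its second parameter. After she announces $k$ as the $n$-th digit, I may abandon this game and switch to the game for the game set $\{x\mid p(x)(n)=k\}$. If $(x,p(x))\in Y$, then II wins by announcing the digits of $p(x)$. Conversely, a winning strategy for II announces only correct digits, so it wins the game for $(x,p(x))$.
\end{proof}

\section{Embedding analytic quasi-orders into the Wadge quasi-order}

We code a tree as a set of marked points in a homogeneous colored line. We then replace a dense set of points by blocks that every reduction has to respect.

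Fix $\lambda,\mu\colon\omega\to\omega$ such that $(\lambda,\mu)$ takes every value in $\omega^2$ infinitely often, and apply these maps to sequences termwise. Trees are nonempty subtrees of $\omega^{<\omega}$. A \emph{tree embedding} $\iota\colon T'\to T$ is a map with $\iota(\emptyset)=\emptyset$ and $\iota(t\cat j)=\iota(t)\cat j'$, where $\lambda(j')=\lambda(j)$ and, for fixed $t$, $j'$ is strictly increasing in $j$. It induces a map $\iota\colon[T']\to[T]$ on branches.

Choose intervals $I_t=[a_t,b_t]\subseteq(0,1)$ of length at most $2^{-|t|}$ for $t\in\omega^{<\omega}$, such that $I_{t\cat0}<I_{t\cat1}<\cdots$ are disjoint, lie in $(a_t,b_t)$ and converge to $b_t$. For $\gamma\in\omega^\omega$ let $x_\gamma$ be the point in $\bigcap_n I_{\gamma\res n}$. For every tree $T$, the set
$$F_T=\{b_t\mid t\in T\}\cup\{x_\gamma\mid\gamma\in[T]\}$$
is compact and nowhere dense. Let $F=F_{\omega^{<\omega}}$. Choose strictly increasing affine maps $\varphi_0=\mathrm{id},\varphi_1,\dots$ such that the sets $\varphi_j(F)$ are pairwise disjoint, they omit $0$ and $1$, and every open interval contains one of them. For $W\subseteq\omega^\omega$ let
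$$E=\{0,1\}\cup\{\varphi_j(b_t)\mid j\in\omega,\ t\in\omega^{<\omega}\},\qquad Z_W=\{\varphi_j(x_\gamma)\mid j\in\omega,\ \gamma\in W\}.$$
Fix an injection $\#\colon\omega^{<\omega}\to\omega$. Give $0$ the \emph{size} $2$, give $1$ the size $3$, and give $\varphi_j(b_t)$ the size $4+\#\lambda(t)$.

Let $\pi\colon\RR\to\RR$ blow up $E$. For $e\in E$ of size $n$, divide the \emph{block} $\pi^{-1}(e)$ into $n$ closed intervals of equal length, called \emph{tiles}. Let $G$ be the set of right end points of tiles. A block and its tiles are \emph{$T$-marked} if $e=b_t$ for some $t\in T$.

We fill the tiles with two pairs of patterns in $[0,1]$. The first pair is
$$P_0=\{\tfrac14\}\cup[\tfrac34,1),\qquad P_1=[\tfrac14,\tfrac12]\cup[\tfrac34,1).$$
For the second, let $\Sigma$ be the union of $\QQ\cap(\frac12,1)$ and a countable dense set of irrationals in $(0,\frac12)$. Let $\rho_0,\rho_1\colon[0,1]\to[0,1]$ fix $\frac12$ and blow up $\Sigma$ and $\Sigma\cup\{\frac14\}$, respectively. Put $P_i^*=\rho_i^{-1}(\QQ\cap(0,1))$. Collapsing one interval gives an increasing surjection of $[0,1]$ that reduces $P_1$ to $P_0$, and likewise one that reduces $P_1^*$ to $P_0^*$.

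\begin{Def}
The set $A(T,W)$ consists of $\pi^{-1}(Z_W)$, an increasing affine copy of $P_1$ in each $T$-marked tile, and such a copy of $P_0$ in every other tile. The set $A^*(T)$ is defined like $A(T,\emptyset)$, using $P_1^*$ and $P_0^*$.
\end{Def}

We have $A(T,\emptyset)=\cl(A(T,\emptyset))\setminus\cl(G)$, so this set is $\Dtwo$. Applying the appropriate $\rho_i$ in each tile gives an increasing reduction of $A^*(T)$ to a countable dense set. Hence $A^*(T)$ is reducible to $\QQ$ by an increasing function.

Call $r$ a \emph{gate} of $A$ if $r\notin A$ and $(r-\delta,r)\subseteq A$ for some $\delta>0$. The next lemma is a variant of \cite[Lemma 3.2]{IST}.

\begin{Lem}\label{gates}
Suppose that no component of $A$ or $B$ has a finite left end point that it omits. Let $f$ reduce $A$ to $B$. Then $f$ maps the gates of $A$ strictly increasingly onto a convex subset of the gates of $B$. Moreover, $f(x)\geq f(r)\Leftrightarrow x\geq r$ for every gate $r$ of $A$.
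\end{Lem}

\begin{proof}
For a gate $v$ of $B$ let $U_v=\{x\mid f(x)\geq v\}$. This set is upward closed. Otherwise take $s<t$ with $s\in U_v$ and $t\notin U_v$, and let $r=\max(U_v\cap[s,t])$. Then $f(r)=v$, so $r\notin A$, while the points just above $r$ are in $A$. This contradicts the hypothesis. Hence if $U_v\neq\emptyset,\RR$, then $U_v=[r,\infty)$ for some $r$. Here $f(r)=v$ and $r$ is a gate of $A$.

Conversely, let $r$ be a gate of $A$. Then $f$ maps some $(r-\delta,r)$ into a component of $B$, and $f(r)$ is an omitted end point of this component. It must be the right one. So $f(r)$ is a gate and $U_{f(r)}=[r,\infty)$. Thus the gates of $A$ correspond in order to the gates $v$ of $B$ with $U_v\neq\emptyset,\RR$, and these form a convex set.
\end{proof}

\begin{Lem}\label{tiles}
Let $f$ reduce $A(T,W)$ to $A(T',W)$, or $A^*(T)$ to $A^*(T')$. Then $f$ maps $G$ strictly increasingly onto a convex subset of $G$. If $r<r'$ are consecutive in $G$ and the tile $[f(r),f(r')]$ is $T'$-marked, then the tile $[r,r']$ is $T$-marked.
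\end{Lem}

\begin{proof}
In the first case $G$ is the set of gates of both sets, and Lemma \ref{gates} applies. It also shows that $f$ maps $[r,r']$ onto $[f(r),f(r')]$. The half-open component of the first tile is mapped into that of the second. Hence the other component is mapped onto the other component, and a point cannot be mapped onto an interval.

In the second case, divide every tile into its closed left and right \emph{halves}; these are the two \emph{kinds} of halves. Let $N$ be the closed nowhere dense set of points that are not interior to a half. Call an interval \emph{mixed} if it meets both the set under consideration and its complement. By the definition of $P_i^*$:
\begin{itemize}
\item A mixed subinterval of a left half contains infinitely many nondegenerate components of the complement. A left half meets at most one nondegenerate component of the set.
\item A mixed subinterval of a right half contains infinitely many nondegenerate components of the set. A right half meets no nondegenerate component of the complement.
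\item Every neighborhood of a point of $N$ contains mixed subintervals of halves of both kinds.
\end{itemize}
Let $I$ be a mixed subinterval of a half. Distinct nondegenerate components contained in $f(I)$ require distinct nondegenerate components, on the same side of the set, that meet $I$. So $f(I)$ contains no mixed subinterval of a half of the other kind. Thus $f(I)$ has no point of $N$ in its interior, and it is a mixed subinterval of a half of the same kind. The third item now gives $f(N)\subseteq N$. Exactly one end point of each half is in the set, namely the midpoint of the tile. It follows that $f$ maps each half onto a half of the same kind, sending left end point to left end point and right to right.

Suppose that $x<x'$ in $N$ and $f(x)>f(x')$. Choose a half $[u,v]\subseteq[f(x'),f(x)]$, and let $s$ be the last point of $N\cap[x,x']$ with $f(s)\geq v$. Then $f\leq u$ on $N\cap(s,x']$. By continuity $s$ has a successor $t$ in $N$, and the end points of the half $[s,t]$ are reversed by $f$, a contradiction. So $f$ is increasing on $N$. It is strictly increasing because a half lies between any two points of $N$.

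Also $f(N)=N\cap f(\RR)$ is convex in $N$. Since kinds are preserved, $f(G)$ is a convex subset of $G$. Finally, the left half of $[r,r']$ is mapped onto the left half of $[f(r),f(r')]$. If the latter contains an interval of $A^*(T')$, then the former contains an interval of $A^*(T)$.
\end{proof}

\begin{Lem}\label{coding}
Let $T,T'$ be trees and $W\subseteq\omega^\omega$.
\begin{enumerate}
\item[(a)] If $\iota\colon T'\to T$ is a tree embedding with $\gamma\in W\Leftrightarrow\iota(\gamma)\in W$ for all $\gamma\in[T']$, then $A(T,W)\leq A(T',W)$.
\item[(b)] If $A(T,W)\leq A(T',W)$, then for every $\gamma\in[T']$ there is $\delta\in[T]$ with $\lambda(\delta)=\lambda(\gamma)$ and $\delta\in W\Leftrightarrow\gamma\in W$.
\end{enumerate}
For $W=\emptyset$, both statements also hold for $A^*(T)$ and $A^*(T')$.
\end{Lem}

\begin{proof}
(a) Color each point of $E$ by its size, the points of $Z_W$ by $1$ and all other reals by $0$. Then $(0,1)$ is $(0,\{F\})$-saturated. The map $b_t\mapsto b_{\iota(t)}$, $x_\gamma\mapsto x_{\iota(\gamma)}$ is an embedding of the compact colored set $F_{T'}$ into $F_T$. Apply Lemma \ref{back and forth} to the components of $(0,1)\setminus F_{T'}$. This extends the map to an automorphism of the colored line that is the identity outside $(0,1)$. Let $h$ be its inverse. If the block of $h(e)$ is $T'$-marked, then the block of $e$ is $T$-marked.

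For $x\notin E$, let $f$ send $\pi^{-1}(x)$ to $\pi^{-1}(h(x))$. For $e\in E$, map the block of $e$ onto that of $h(e)$ tile by tile. Use an affine map if the two patterns agree, and the collapse of the marked pattern to the unmarked one otherwise. Then $f$ is an increasing surjection and a reduction.

(b) Let $f$ be a reduction. Since $E$ is dense, two points of $G$ lie in the same block if and only if only finitely many points of $G$ lie between them. There is no first or last block. So by Lemma \ref{tiles}, $f$ maps the points of $G$ in the block of $e$ onto those in the block of some $h(e)$. The map $h\colon E\to E$ is strictly increasing, preserves sizes and has convex range. It therefore fixes $0$ and $1$, and its restriction to $E\cap[0,1]$ extends to a homeomorphism $h$ of $[0,1]$. By continuity, $f(\pi^{-1}(x))=\pi^{-1}(h(x))$ for $x\in[0,1]\setminus E$. Hence $h$ preserves membership in $Z_W$.

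Let $\gamma\in[T']$. Blocks have at least two tiles, so Lemma \ref{tiles} gives $h^{-1}(b_{\gamma\res n})=b_{t_n}$ for some $t_n\in T$. Comparing sizes, $\lambda(t_n)=\lambda(\gamma\res n)$. The points $b_{t_n}$ converge to $h^{-1}(x_\gamma)\in F_T\setminus E$, which is $x_\delta$ for some $\delta\in[T]$. For each $m$, the point $x_\delta$ is interior to $I_{\delta\res m}$, so $t_n$ extends $\delta\res m$ for large $n$. Thus $\lambda(\delta)=\lambda(\gamma)$. Since $h$ preserves $Z_W$, we have $\delta\in W\Leftrightarrow\gamma\in W$.
\end{proof}

\begin{Fact}[{\cite[Theorem 2.4]{LR}}]\label{normal form}
Every analytic quasi-order on $2^\omega$ is the projection of $[S]$ for a tree $S$ on $2\times2\times\omega$ with the following properties, for all sequences of equal length:
\begin{enumerate}
\item[(i)] if $(u,v,s)\in S$ and $s\leq t$ pointwise, then $(u,v,t)\in S$;
\item[(ii)] $(u,u,s)\in S$;
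\item[(iii)] if $(u,v,s)\in S$ and $(v,w,t)\in S$, then $(u,w,s+t)\in S$.
\end{enumerate}
\end{Fact}

\begin{Thm}\label{analytic}
Every analytic quasi-order is Borel reducible to the Wadge quasi-order on the $\Dtwo$ sets, and to that on the sets that are reducible to $\QQ$ by increasing functions. Conversely, the Wadge quasi-order is analytic on every Borel family of $\mathbf{\Delta}^0_2$ sets.
\end{Thm}

\begin{proof}
We may assume that the quasi-order $R$ lives on $2^\omega$. Take $S$ as in Fact \ref{normal form} and let
$$T_x=\{t\mid (x\res|t|,\lambda(t),\mu(t))\in S\}.$$
The sets $A(T_x,\emptyset)$ form a Borel family, and so do the sets $A^*(T_x)$. The following argument applies to both.

Suppose that $(x,y,\alpha)\in[S]$. Define $\iota(t\cat j)=\iota(t)\cat j'$ recursively, with $j'$ strictly increasing in $j$, $\lambda(j')=\lambda(j)$ and $\mu(j')\geq\alpha(|t|)+\mu(j)$. By (iii) and (i), $\iota$ embeds $T_y$ into $T_x$. So $A(T_x,\emptyset)\leq A(T_y,\emptyset)$ by Lemma \ref{coding}(a).

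Suppose conversely that $A(T_x,\emptyset)\leq A(T_y,\emptyset)$. Any $\gamma$ with $\lambda(\gamma)=y$ is in $[T_y]$ by (ii). Lemma \ref{coding}(b) gives $\delta\in[T_x]$ with $\lambda(\delta)=y$. Then $(x,y,\mu(\delta))\in[S]$, so $xRy$.

Finally, let $\langle A_x\mid x\in X\rangle$ be a Borel family of $\mathbf{\Delta}^0_2$ sets. The set of $(x,y,f,r)\in X^2\times C(\RR,\RR)\times\RR$ with $r\in A_x\triangle f^{-1}(A_y)$ is Borel, and its sections in $\RR$ are $\sigma$-compact. By the Arsenin--Kunugui theorem \cite[18.18]{Ke}, its projection along $\RR$ is Borel. So ``$f$ reduces $A_x$ to $A_y$'' is Borel in $(x,y,f)$, and $A_x\leq A_y$ is analytic.
\end{proof}

The upper bound stops exactly at $\mathbf{\Delta}^0_2$.

\begin{Prop}\label{Fsigma}
There is a Borel family of $F_\sigma$ sets on which the Wadge quasi-order is not analytic.
\end{Prop}

\begin{proof}
Every analytic subset of $2^\omega$ is the projection of a $G_\delta$ subset of $2^\omega\times2^\omega$. So there is an $F_\sigma$ set $S\subseteq2^\omega\times2^\omega$ such that $\{x\mid S_x=2^\omega\}$ is not analytic. For $i,k<2$ choose $j_{ik}$ with $\lambda(j_{ik})=i$, $\mu(j_{ik})=k$ and $j_{0k}<j_{1k}$. Let $T_k=\{j_{0k},j_{1k}\}^{<\omega}$ and
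$$W_x=[T_0]\cup\{\delta\in[T_1]\mid\lambda(\delta)\in S_x\}.$$
Since $W_x$ is $\sigma$-compact, the sets $A(T_k,W_x)$ are $F_\sigma$. By Lemma \ref{coding}, $A(T_1,W_x)\leq A(T_0,W_x)$ if and only if $S_x=2^\omega$.
\end{proof}

\section{Locally finite unions of intervals}\label{section locally finite}

For $x,y\in\prod_n\{0,\dots,n\}$, write $x\leq_\infty y$ if $\sup_n(x(n)-y(n))<\infty$. The next fact is essentially from \cite{Ro}; we recall the argument.

\begin{Fact}\label{Rosendal}
Every $K_\sigma$ quasi-order $R$ on a Polish space is Borel reducible to $\leq_\infty$.
\end{Fact}

\begin{proof}
Write $R$ as an increasing union of compact sets $R_n$ with $R_n\circ R_n\subseteq R_{n+1}$. Let $\langle U_k\rangle$ list a basis, with each set occurring infinitely often. Let $\hat x(k)$ be the least $n\leq k$ such that $xR_nu$ for some $u\in\cl(U_k)$, and $k$ if there is no such $n$. If $xR_my$, then $\hat x\leq\hat y+m+1$. Conversely, suppose that $\hat x\leq\hat y+c$ with $c\in\omega$, and choose $m$ with $yR_my$. Then the compact set $\{u\mid xR_{m+c}u\}$ meets $\cl(U_k)$ whenever $y\in U_k$ and $k>m+c$. So it contains $y$.
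\end{proof}

\begin{Thm}\label{Ksigma}
A quasi-order is Borel reducible to the Wadge quasi-order on the locally finite unions of intervals if and only if it is Borel reducible to a $K_\sigma$ quasi-order. In this case the family can be chosen so that each relation $A_x\leq A_y$ is witnessed by a $C^\infty$ function whose derivatives of every positive order are bounded.
\end{Thm}

\begin{proof}
For $k\in\omega$, consider the tile $[0,2k+2]$ with the pattern
$$L_k=\bigcup_{j<k}[2j+1,2j+2]\ \cup\ [2k+1,2k+2).$$
For $z\colon\ZZ\to\omega$, let $A_z$ be the concatenation of the tiles $L_{z(i)}$ for $i\in\ZZ$, with tile number $0$ starting at $0$.

\begin{Claim*}
$A_z\leq A_{z'}$ if and only if there is $c\in\ZZ$ with $z(i)\geq z'(i+c)$ for all $i$. In this case there is a $C^\infty$ reduction with bounded derivatives.
\end{Claim*}

\begin{proof}
By Lemma \ref{gates}, for any reduction there is $c$ such that tile $i$ is mapped onto tile $i+c$ for all $i$. Counting components gives $z(i)\geq z'(i+c)$.

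For the converse, fix $C^\infty$ functions $\theta,\beta$ on $[0,1]$ whose derivatives of positive order vanish at $0$ and $1$. Take $\theta$ to be an increasing homeomorphism of $[0,1]$. Take $\beta(0)=\beta(1)=0$ and $0<\beta<1$ on $(0,1)$. For $k\geq j$, reduce $L_k$ to $L_j$ as follows. Map each unit interval of $[0,2j+1]$ to itself by a translate of $\theta$, and map $[2k+1,2k+2]$ onto $[2j+1,2j+2]$ in the same way. Send each remaining closed component to $2j+1$. On each remaining unit interval use a translate of $2j+1-\beta$. Concatenating these maps gives the required reduction.
\end{proof}

For $x\in\prod_n\{0,\dots,n\}$ let $z_x(i)$ be the number of $n$ with $n^2+x(n)\leq i$. The sequence $n^2+x(n)$ is strictly increasing. So $z_x(i)\geq z_y(i+c)$ holds for all $i$ if and only if $x(n)\leq y(n)-c$ for all $n$. Thus $A_{z_x}\leq A_{z_y}\Leftrightarrow x\leq_\infty y$, and Fact \ref{Rosendal} gives one implication of the theorem.

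For the other, let $\mathcal S$ consist of the sets whose boundary is a convex subset of $\ZZ$. Identifying them with their traces on $\frac12\ZZ$ makes $\mathcal S$ a compact space. For a locally finite union of intervals $A$, we have $r\in\partial A$ if and only if there are rationals arbitrarily close to $r$ that differ from $r$ in their membership in $A$. So the boundaries in a Borel family of such sets form a Borel family. By the Lusin--Novikov theorem \cite[18.10]{Ke}, they can be enumerated in order by convex sets of integers in a Borel way. This assigns to each set, in a Borel way, its image in $\mathcal S$ under a homeomorphism of $\RR$. It remains to see that $\leq$ is $K_\sigma$ on $\mathcal S$.

Call a function \emph{simple} if it maps $\frac12\ZZ$ into itself and is affine with slope $0$ or $\pm1$ between consecutive points of $\frac12\ZZ$. If $f$ reduces $A\in\mathcal S$ to $B\in\mathcal S$, then so does a simple function. This is clear if $\partial A=\emptyset$. Otherwise keep the values of $f$ on $\partial A$, which lie in $\partial B$. Consecutive points of $\partial A$ are mapped to end points of a single component of $B$ or of its complement. If these values differ, they are adjacent integers, and we interpolate linearly. If they agree, we stay constant or move half a unit into that component and back, according as the component contains the value or not. On an unbounded component of $\RR\setminus\partial A$ we proceed likewise, without moving back.

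The simple functions with a given value at $0$ form a compact space, and being a reduction is a closed condition on $(A,B,f)$ for simple $f$. Hence $\leq$ is $K_\sigma$ on $\mathcal S$.
\end{proof}

\section{Homogeneous intervals}

In this section and the next, a set $B\subseteq\RR$ is identified with the coloring $\chi$ of $\RR$ by its characteristic function.

\begin{Thm}\label{homogeneous}
If $B\subseteq\RR$ is Borel, then every open interval has a homogeneous open subinterval.
\end{Thm}

We first treat colorings of low complexity. A subset of a colored interval or compact set has \emph{rank $\leq0$} if it is countable. It has \emph{rank $\leq k+1$} if it is covered by countably many compact subsets of the colored set, each of which is monochrome outside a set of rank $\leq k$.

The sets of rank $\leq k$ form a $\sigma$-ideal that is generated by compact sets and increases with $k$. The rank of a set does not change when the colored set is restricted to an open subinterval or a compact subset containing it, or when countably many colors are changed. All these facts follow by induction on $k$.

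\begin{Lem}\label{finite rank}
For every $k$ and every finite set $Q$ of colors, there is a finite list of homogeneous intervals such that every $Q$-colored open interval of rank $\leq k$ has an open subinterval isomorphic to one on the list.
\end{Lem}

\begin{proof}
We use induction on $k$, simultaneously for all $Q$. The case $k=0$ is vacuous. Assume the statement for $k$, and fix $Q$.

\begin{Claim*}
There is a finite family $\cK$ of colored compact nowhere dense sets such that every $Q$-colored compact nowhere dense set $K$ of rank $\leq k$ is a countable union of isomorphic copies of members of $\cK$.
\end{Claim*}

\begin{proof}
It suffices to choose $\cK$ so that every nonempty such $K$ contains a copy with nonempty interior in $K$. We can then remove this interior and iterate, and $K$ is exhausted at a countable stage.

Put the singletons of all colors into $\cK$. If $K$ has no isolated point, identify the two end points of each gap to obtain an increasing continuous surjection $\rho\colon K\to[0,1]$. Color each point of $[0,1]$ by the color, or the ordered pair of colors, of its fiber. Since $\rho$ preserves colors outside a countable set, induction on the rank shows that this coloring by $Q\sqcup Q^2$ has rank $\leq k$.

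By the induction hypothesis, it has an open subinterval of one of finitely many isomorphism types. For each type fix a compact subinterval of a representative, and let $I$ be its copy in $[0,1]$. The type determines $\rho^{-1}(I)$ up to isomorphism, and $\rho^{-1}(I)$ has nonempty interior in $K$. Add these finitely many colored sets to $\cK$.
\end{proof}

Let $J$ have rank $\leq k+1$. By the Baire category theorem, we can shrink $J$ so that it has a constant color $q$ outside a $\sigma$-compact set $M$ of rank $\leq k$. If $M$ contains an interval, the induction hypothesis applies. Otherwise shrink $J$ further, so that each member of $\cK$ embeds either into all open subintervals of $J$ or into none. Let $\cK'$ be the set of members of the first sort. By the claim, $M\cap J$ is a countable union of copies of members of $\cK$, and these members lie in $\cK'$. So $J$ is $(q,\cK')$-saturated. There are only finitely many pairs $(q,\cK')$, so Lemma \ref{back and forth} completes the proof.
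\end{proof}

A \emph{flip} from an open interval $J$ to a set $U$ is a continuous map $g\colon J\setminus C\to U$, where $C\subseteq J$ is countable, such that $\chi(g(y))\neq\chi(y)$ for all $y\in J\setminus C$.

\begin{Lem}\label{flips}
Let $B$ be Borel, and let $U$ be an open interval without a homogeneous open subinterval. Then there is a flip from some open subinterval $J$ of $U$ to $U$.
\end{Lem}

\begin{proof}
Shrink $U$ so that $\chi$ has a constant value $q$ on a comeager subset. By Lemma \ref{back and forth}, $U$ is not $(q,\cK)$-saturated for the family $\cK$ of its compact nowhere dense subsets. So some $K\in\cK$ does not embed into some open subinterval $J$. Enlarging $K$, we may assume that it is the image of a homeomorphism $\kappa\colon2^\omega\to K$ that is increasing for the lexicographic order.

Consider the following game, in which the current interval is initially $J$. In round $n$, Builder offers two open intervals $V_0<V_1$ with rational end points and length at most $2^{-n}$, whose closures are disjoint and contained in the current interval. Chooser picks $b(n)\in\{0,1\}$, and $V_{b(n)}$ becomes the current interval. These intervals shrink to a point $y$, and Builder wins if $\chi(y)=\chi(\kappa(b))$. A winning strategy for Builder would give an embedding $\kappa(b)\mapsto y$ of $K$ into $J$. By Borel determinacy, Chooser has a winning strategy $\tau$.

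At a position consistent with $\tau$, call a point of the current interval \emph{rejected} if $\tau$ answers no offer with an interval containing it. At most one point is rejected at each position, since Builder could offer neighborhoods of two such points. Let $C$ consist of all rejected points and all rationals in $J$.

For $y\in J\setminus C$, let Builder always make the first offer, in a fixed enumeration, that $\tau$ answers with an interval containing $y$. Let $b_y$ be the resulting sequence of choices. Since $y$ is irrational, each finite part of this run is locally constant in $y$. So $y\mapsto\kappa(b_y)$ is continuous, and it is a flip because $\tau$ wins.
\end{proof}

\begin{Lem}\label{preimages}
If $g\colon J\setminus C\to\RR$ is a flip and $M$ has rank $\leq k$, then $C\cup g^{-1}(M)$ has rank $\leq k+1$.
\end{Lem}

\begin{proof}
For compact $K$, the closure $K'$ of $g^{-1}(K)$ in $J$ is $\sigma$-compact and contained in $C\cup g^{-1}(K)$. If $K$ is a singleton, then $K'$ is monochrome outside $C$, which gives the case $k=0$. If $K$ is monochrome outside $M'$, then $K'$ is monochrome outside $C\cup g^{-1}(M')$, which gives the induction step.
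\end{proof}

\begin{proof}[Proof of Theorem \ref{homogeneous}]
Suppose that $U_0$ has no homogeneous open subinterval. By Lemma \ref{finite rank}, no subinterval of $U_0$ has finite rank. We construct open intervals $U_0\supseteq J_0\supseteq U_1\supseteq J_1\supseteq\cdots$.

Given $U_n$, Lemma \ref{flips} provides $J_n$ and a flip $g_{n,1}\colon J_n\setminus C_n\to U_n$. Let $g_{n,0}$ be the identity on $J_n\setminus C_n$, and fix an enumeration of $C_n$. For $z\in2^\omega$ and $k\leq n$, consider the partial continuous function
$$\Phi^z_{k,n}=g_{k,z(k)}\circ\dots\circ g_{n,z(n)}$$
on $J_n$. By Lemma \ref{preimages} and induction on $n$, the complement in $J_n$ of the domain of $\Phi^z_{0,n}$ has finite rank. For fixed $n$ there are only finitely many such functions, so some $y_n\in J_n$ lies in all their domains. Note that $\Phi^z_{k,n}(y_n)\in J_{k-1}\setminus C_{k-1}$ for $1\leq k\leq n$.

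Choose an open interval $U_{n+1}\subseteq J_n$ around $y_n$ so small that, for all $z$ and $k\leq n$, the set $S^z_{k,n}=\cl(\Phi^z_{k,n}(U_{n+1}))$ has the following properties:
\begin{itemize}
\item its diameter is at most $2^{-n}$;
\item if $k\geq1$, it is contained in $J_{k-1}$ and omits the first $n$ points of $C_{k-1}$.
\end{itemize}

Both $g_{n+1,0}$ and $g_{n+1,1}$ take values in $U_{n+1}$, so the sets $S^z_{k,n}$ decrease with $n$. Let $x^z_k=\lim_n\Phi^z_{k,n}(y_n)$ be their common point. It depends continuously on $z$, and only on the digits $z(j)$ with $j\geq k$. Moreover $x^z_{k+1}\in J_k\setminus C_k$, so continuity gives
$$x^z_k=g_{k,z(k)}(x^z_{k+1}).$$
Hence changing the single digit $z(k)$ changes the color of $x_k^z$, and therefore that of $x^z_0$.

The Borel set $\{z\mid x^z_0\in B\}$ is meager or comeager in some basic open set $\{z\mid s\subseteq z\}$. Changing the digit $z(|s|)$ is a homeomorphism of this open set that exchanges the Borel set with its complement. This is a contradiction.
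\end{proof}

\section{Borel sets and the game quantifier}

To describe a reduction by a strategy on $\omega$, we must cut it into pieces whose values at the cuts come from a countable set fixed in advance. Homogeneity makes this possible.

\begin{Lem}\label{anchors}
Let $B$ be Borel, and let $D\subseteq\RR$ be such that $D\cap B$ is dense in $B$ and $D\setminus B$ is dense in $\RR\setminus B$. If $A\leq B$, then there is a reduction $g$ of $A$ to $B$ such that every open interval on which $g$ is not constant contains a rational $q$ with $g(q)\in D$.
\end{Lem}

\begin{proof}
Let $f$ be a reduction, which we may assume is not constant. List as $\langle O_n\rangle$ the open rational intervals on which $f$ is not constant. Let $\mathcal J$ be a maximal disjoint family of homogeneous intervals. By Theorem \ref{homogeneous}, $N_0=\RR\setminus\bigcup\mathcal J$ is nowhere dense. By homogeneity and the Baire property, $B$ is meager or comeager in each member of $\mathcal J$. So there are closed nowhere dense sets $N_0\subseteq N_1\subseteq\cdots$ such that each member of $\mathcal J$ is monochrome outside $\bigcup_nN_n$.

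We define automorphisms $h_n$ of the colored line and rationals $q_n\in O_n$, starting with $h_0=\mathrm{id}$. Choose an open interval $V\subseteq h_n(f(O_n))$ that is disjoint from
$$N_n\cup h_n(N_n)\cup\{h_n(f(q_m))\mid m<n\},$$
such that $V$ and $h_n^{-1}(V)$ have length at most $2^{-n}$. It lies in a member of $\mathcal J$. Pick a rational $q_n\in O_n$ with $y=h_n(f(q_n))\in V$, and a point $d\in D\cap V$ with the same color as $y$. Apply homogeneity to the parts of $V$ on either side of $y$ and $d$. This gives an automorphism $u$ with $u(y)=d$ that is the identity outside $V$. Let $h_{n+1}=u\circ h_n$.

Both $h_n$ and $h_n^{-1}$ converge uniformly, so $h=\lim_nh_n$ is an increasing homeomorphism. On $N_n$ we have $h=h_n$ and $h^{-1}=h_n^{-1}$. Thus $y$ and $h(y)$ have the same color if either of them is in $\bigcup_nN_n$. Otherwise they also have the same color, because $h$ fixes $N_0$ pointwise and so preserves each member of $\mathcal J$. Hence $g=h\circ f$ is a reduction, and $g(q_n)=h_{n+1}(f(q_n))\in D$ for all $n$.
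\end{proof}

Given $A,B\subseteq\RR$ and a sequence $\vec d=\langle d_k\mid k\in\omega\rangle$ of reals, we define a game $\mathcal G(A,B,\vec d)$. A \emph{cell} consists of
\begin{itemize}
\item a closed interval $I$, possibly unbounded, whose finite end points are rational;
\item a set $V$ which is either $\RR$ or of the form $[u,v]$ with rational $u\leq v$;
\item for each finite end point $a$ of $I$, an index $k(a)$ with $d_{k(a)}\in V$.
\end{itemize}
The initial cell has $I=V=\RR$. In round $n$, player II cuts the current interval $I$ at finitely many rationals and assigns an index to each cut point. The old end points keep their indices. She then makes each closed piece $I'$ into a cell by choosing a set $V'\subseteq V$, which must have length at most $2^{-n}$ if $I'$ meets $[-n,n]$. Player I picks one of these cells. A player who cannot move, or who moves illegally, loses.

Let $C$ be the intersection of the intervals $I$ in an infinite legal run. If $C$ is empty, II wins. Otherwise the sets $V$ shrink to a point $y$, and II wins if $r\in A\Leftrightarrow y\in B$ for all $r\in C$. All moves come from countable sets.

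\begin{Lem}\label{game}
If $B$ and $D=\{d_k\mid k\in\omega\}$ are as in Lemma \ref{anchors}, then $A\leq B$ if and only if II has a winning strategy in $\mathcal G(A,B,\vec d)$.
\end{Lem}

\begin{proof}
Let $g$ be a reduction as in Lemma \ref{anchors}, and call a rational $q$ an \emph{anchor} if $g(q)\in D$. Every real $r$ is interior to a closed interval on which $g$ has arbitrarily small oscillation and whose finite end points are anchors. Indeed, if $g$ is constant on $[r,\infty)$, take $\infty$ as the right end point. Otherwise let $r'\geq r$ be maximal such that $g$ is constant on $[r,r']$, and take an anchor slightly above $r'$. The left side is symmetric.

In round $n$, II covers $[-n,n]$ by the interiors of finitely many such intervals with oscillation less than $2^{-n}$. She cuts at those of their end points that are interior to the current interval. Each piece that meets $[-n,n]$ lies in one of the covering intervals. She can therefore play so that always $g(I)\subseteq V$ and $d_{k(a)}=g(a)$. Then $g(r)=y$ for all $r\in C$, and she wins.

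Conversely, fix a winning strategy for II. For each $n$, the cells that it offers in round $n$, over all possible earlier moves of I, form a finite subdivision of $\RR$. Adjacent cells have the same index at their common end point, since this index was assigned when the cut was made. For each $r$, choose a run with $r\in C$ and let $g(r)$ be its point $y$. Then $r\in A\Leftrightarrow g(r)\in B$.

For $n>|r|$, the one or two cells of round $n$ that contain $r$ cover a neighborhood of $r$. Their sets $V$ have length at most $2^{-n}$ and have a point in common. Near $r$, the values of $g$ lie in the union of these sets. So $g$ is continuous.
\end{proof}

\begin{Thm}\label{game theorem}
A subset $Y$ of a standard Borel space $X$ is a game set if and only if there are Borel families $\langle A_x\mid x\in X\rangle$ and $\langle B_x\mid x\in X\rangle$ with $Y=\{x\mid A_x\leq B_x\}$.
\end{Thm}

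\begin{proof}
Suppose that the families are given. By the Jankov--von Neumann theorem \cite[18.1]{Ke}, for each open rational interval $O$ we can select a point of $O\cap B_x$ and a point of $O\setminus B_x$, whenever these sets are nonempty. The selection is measurable for the $\sigma$-algebra generated by the analytic sets. Using $0$ as a default value, we obtain a sequence $\vec d(x)$ to which Lemma \ref{game} applies. Let $p(x)$ consist of $\vec d(x)$, the set of open rational intervals contained in $A_x$, and the set of those disjoint from $A_x$. Then $p$ is measurable for the same $\sigma$-algebra.

The set $C$ in a run is closed and convex. So $C\subseteq A_x$ if and only if $A_x$ contains the finite end points of $C$ and all open rational subintervals of $C$. The same applies to the complement of $A_x$. Thus the rules and the winning condition of $\mathcal G(A_x,B_x,\vec d(x))$ are given by a Borel condition on $x$, $p(x)$ and the run. By Lemmas \ref{game} and \ref{game sets}, $\{x\mid A_x\leq B_x\}$ is a game set.

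Conversely, let $Y$ be a game set, defined by $H\subseteq X\times\omega^\omega$. Using an enumeration of $\omega^{<\omega}$, regard every element of $\omega^\omega$ as a strategy for I. Let
$$T'=\{t\mid\text{all terms of }\mu(t)\text{ are }0\},\qquad T=\{t\mid\text{no term of }\mu(t)\text{ is }0\}.$$
For $\delta\in[T]$, read a term $1$ of $\mu(\delta)$ as a pass and a term $k+2$ as the move $k$ of II. Let $W_x$ consist of $[T']$ and of those $\delta\in[T]$ such that $\mu(\delta)$ contains infinitely many moves and these moves, played against the strategy $\lambda(\delta)$, produce a run in $H_x$. The sets $A_x=A(T,W_x)$ and $B_x=A(T',W_x)$ form Borel families.

Suppose that II has a winning strategy $\sigma$ for $H_x$. Define a tree embedding $\iota\colon T'\to T$ by $\iota(t\cat j)=\iota(t)\cat j'$, as follows. The sequence $\mu(\iota(t))$ records the moves that II has made so far. If the finite part $\lambda(t\cat j)$ of a strategy determines all moves of I up to and including his next one, let $\mu(j')$ record the answer of $\sigma$. Otherwise let $\mu(j')=1$. Since $(\lambda,\mu)$ takes every value infinitely often, we can have $\lambda(j')=\lambda(j)$ with $j'$ strictly increasing in $j$. Along each branch II makes infinitely many moves, so $\iota([T'])\subseteq W_x$. By Lemma \ref{coding}(a), $A_x\leq B_x$.

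If II has no winning strategy, then I has one by Borel determinacy. It is $\lambda(\gamma)$ for some $\gamma\in[T']\subseteq W_x$. No $\delta\in[T]\cap W_x$ satisfies $\lambda(\delta)=\lambda(\gamma)$. By Lemma \ref{coding}(b), $A_x\not\leq B_x$.
\end{proof}

\begin{Cor}
The Wadge quasi-order is $\mathbf{\Delta}^1_2$ on every Borel family. In particular, some $\mathbf{\Sigma}^1_2$ quasi-order is not Borel reducible to the Wadge quasi-order on the Borel subsets of $\RR$.
\end{Cor}

\begin{proof}
For the first statement, apply Theorem \ref{game theorem} on $X\times X$ and use Lemma \ref{game sets}. For the second, take a $\mathbf{\Sigma}^1_2$ set $Y$ that is not $\mathbf{\Pi}^1_2$, and let $xRy$ hold if $x=y$ or $x,y\in Y$.
\end{proof}

\section{Open questions}

For Borel sets, Theorem \ref{game theorem} gives a necessary condition on the quasi-orders that can be realized. We have proved its sufficiency only for analytic quasi-orders.

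\begin{Question}
Is every quasi-order that is a game set Borel reducible to the Wadge quasi-order on the Borel subsets of $\RR$? Is this true at least for coanalytic quasi-orders?
\end{Question}

One class lies between those of Theorems \ref{analytic} and \ref{Ksigma} and is not settled by either.

\begin{Question}
Which quasi-orders are Borel reducible to the Wadge quasi-order on the sets that are both $\Dtwo$ and $\check D_2(\mathbf{\Sigma}^0_1)$?
\end{Question}

\end{document}
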